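# Internal relaxation makes the growth of the Rosensweig instability superlinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a highly viscous ferrofluid the growth and decay rates of the Rosensweig pattern have been found to follow different slopes, in conflict with the Newtonian scaling law. We extend the linear theory to structured ferrofluids with any number of relaxing variables, at arbitrary depth, viscosity and magnetization curve. The threshold is unchanged. The slope of the scaling law, however, receives a correction that survives at infinite viscosity, and we obtain it in closed form. In creeping flow the rate is a strictly convex function of the surface load. Growth is therefore faster than decay, and the scaling exponent exceeds one, with a sharp upper bound. For a deep layer we derive a growth law valid at all supercritical fields. Instantaneous shear thinning cannot produce the reported asymmetry. If that asymmetry belongs to the linear rates, it requires a relaxation time of at least 0.9 s.

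## I. Introduction

Silicone putty bounces when it is dropped, yet it spreads into a puddle overnight. Whether a material behaves as a simple liquid depends on the ratio of its relaxation time to the duration of the process, the Deborah number [1]. One may thus expect a very slow instability to be perfectly Newtonian. But if a colloid is slowed down by thickening its carrier, its Brownian relaxation slows down by the same factor. Does the Newtonian description then become any better?

We examine this question for the Rosensweig instability, the formation of peaks on a magnetic fluid in a vertical field [2]. Its linear theory was extended to viscous fluids by Salin [3], to finite depth by Weilepp and Brand [4], and to growth rates with a nonlinear magnetization curve by Knieling *et al.* [5]. Lange [6] found two regimes for the maximal growth rate $\omega_m$, one linear and one square-root-like.

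Lange, Gollwitzer, Maretzki, Rehberg and Richter [7] reached the linear regime with a fluid of viscosity 4.48 Pa s. For a deep layer they derived a series in $\hat M=M/M_c-1$, the distance of the magnetization from its critical value. It begins with

$$
\omega_m t_c=\frac{2+a_\chi}{\bar\nu}\hat M+\left[\frac{1+2a_\chi+b_\chi}{\bar\nu}-\frac{3(2+a_\chi)^2}{4\bar\nu^3}\right]\hat M^2+\dots \tag{1.1}
$$

Here $t_c$ is the capillary time, $\bar\nu$ is the scaled viscosity, and $a_\chi,b_\chi$ describe the magnetization curve. Equation (1.1) missed the different slopes of their growth and decay data. They fitted these by postulating a rate-dependent viscosity

$$
\eta=\eta_S+\vartheta\,\omega,\qquad \eta_S=5.2\ \mathrm{Pa\,s},\quad \vartheta=-4.8\ \mathrm{Pa\,s^2}. \tag{1.2}
$$

They suggested particle chains and shear thinning as the cause, and left the corresponding theory open.

The closest theoretical studies concern other questions. Müller and Engel [8] computed the magnetic damping of low-frequency surface waves. Mekhonoshin and Lange [9] treated the Faraday threshold of a chain-forming ferrofluid in a horizontal field numerically. In magnetic gels, elasticity shifts the Rosensweig threshold [10]. Slow chain kinetics as a source of viscoelasticity was modeled in Ref. [11].

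Here we derive the growth law for structured ferrofluids. It contains Eq. (1.1) as a special case and Eq. (1.2) as a tangent approximation, it fixes the sign of $\vartheta$, and it has a third, superlinear regime. Two ideas are borrowed: the variational treatment of viscous growth rates [12], and Biot's elimination of hidden variables, which leads to positive relaxation spectra and real exponents [13]. The additional step is to bring the nonlocal coupling between the surface and a lagging magnetization into that form.

Section II defines the model, and Sect. III derives the dispersion relation and the scaling laws. Section IV confronts them with the published fits and treats shear thinning.

## II. Model

### A. The layer

An incompressible, nonconducting fluid of density $\rho$ and surface tension $\sigma$ fills $-h<z<\zeta$ above a rigid nonmagnetic bottom, with $0<h\le\infty$. At rest it carries a uniform vertical magnetization $M>0$ and field $H$. Small disturbances are proportional to $e^{ikx}$ with $k>0$. We write $\langle f_1,f_2\rangle=\int_{-h}^0 f_1^*\cdot f_2\,dz$.

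Let $\mathbf m$ and $\nabla\phi$ be the disturbances of magnetization and field, so that $\nabla\cdot(\nabla\phi+\mathbf m)=0$. The quantity $\partial_z\phi+m_z$ is continuous at both boundaries. The potential decays at infinity, is continuous at the bottom, and obeys

$$
\phi(0^-)-\phi(0^+)=M\zeta . \tag{2.1}
$$

The linearized Kelvin force is the gradient of $\mu_0M\partial_z\phi$, and we absorb it into the pressure. Then $\rho\,\partial_t\mathbf v=-\nabla p+\nabla\cdot T$, where $T$ is the extra stress. At the surface $\partial_t\zeta=v_z$, the tangential stresses vanish, and $-p+T_{zz}$ equals

$$
p_n=\mu_0M\,\partial_z\phi(0^+)-(\rho g+\sigma k^2)\zeta . \tag{2.2}
$$

The magnetic term is the sum of the Kelvin potential and the surface traction $\mu_0Mm_z$.

We call a velocity field admissible if it is solenoidal, vanishes at the bottom, and is square integrable together with its gradient. The momentum balance and the stress conditions are equivalent to

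$$
\rho\langle\mathbf u,\partial_t\mathbf v\rangle+\langle\nabla\mathbf u,T\rangle=u_z^*(0)\,p_n \tag{2.3}
$$

for all admissible $\mathbf u$.

### B. Characterization of the structured ferrofluid

*a. Internal variables.* A vector $q$ of any finite dimension describes the local deviation from the state of rest. It may comprise partial magnetizations, chain orientations, chain populations and elastic strains. The magnetization is a linear function of it, $\mathbf m=Jq$. Linear irreversible thermodynamics gives

$$
\begin{aligned}
X&=A_0q-\mu_0J^{\mathsf T}\nabla\phi,\\
\partial_tq&=C\nabla\mathbf v-\Gamma X,\\
T&=\mathsf V D+C^{\mathsf T}X .
\end{aligned}\tag{2.4}
$$

Here $X$ is the thermodynamic force and $D$ is the rate of strain. The Hessian $A_0$ of the free energy and the Onsager matrix $\Gamma$ are real, symmetric and positive definite. The real matrix $C$ describes how the flow rotates and stretches the structure. The instantaneous viscosity tensor $\mathsf V$ is symmetric, with $D:\mathsf VD\ge2\eta_0D:D$ and $\eta_0>0$. For $q=\mathbf m$, Eq. (2.4) includes the linearized models of Shliomis [14] and of Müller and Liu [15].

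All coefficients may depend smoothly on $M$. They are invariant under rotations about $z$ and under reflections in vertical planes, with $\mathbf m$ transformed like a velocity. This excludes gyroscopic effects.

The longest relaxation time $\tau_{\max}$ at fixed internal field is the inverse of the smallest eigenvalue of $\Gamma A_0$. Thus

$$
A_0^{-1}\le\tau_{\max}\Gamma . \tag{2.5}
$$

*b. Magnetization curve.* For $X=0$ the fluid follows its equilibrium curve $M(H)$. The susceptibility is then $\chi_{\rm ch}=M/H$ across the field and $\chi_{\rm ta}=dM/dH>0$ along it. We put

$$
\mu_c=1+\chi_{\rm ch},\qquad \mu_t=1+\chi_{\rm ta},\qquad r=\sqrt{\mu_c\mu_t},\qquad \kappa=\sqrt{\mu_c/\mu_t}. \tag{2.6}
$$

The equilibrium potential is $\zeta\phi_*$, with $\phi_*\propto r\cosh\kappa k(z+h)+\sinh\kappa k(z+h)$ in the layer. For $h=\infty$ it is $\phi_*=Me^{\kappa kz}/(1+r)$. Equations (2.1) and (2.2) give the known static load $p_n=F\zeta$ [5], with

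$$
F=\mu_0M^2k\,\frac{r(1+r\tanh\kappa kh)}{2r+(1+r^2)\tanh\kappa kh}-\rho g-\sigma k^2 . \tag{2.7}
$$

*c. The corotational fluid.* An important example consists of magnetic fractions $M_j$ that rotate with $\boldsymbol\Omega=\frac12\nabla\times\mathbf v$ and relax independently,

$$
\partial_t\mathbf m_j=\boldsymbol\Omega\times M_j\mathbf e_z-\tau_j^{-1}(\mathbf m_j-\chi_j\nabla\phi). \tag{2.8}
$$

The tensors $\tau_j$ and $\chi_j$ have transverse and longitudinal entries, with $\chi_{\perp j}=M_j/H$. The stress may also contain Maxwell modes with viscosities $\eta_j$ and times $\theta_j$.

This fluid is of the form (2.4). A magnetic fraction has $A_0=\mu_0/\chi_j$ and $\Gamma=\chi_j/(\mu_0\tau_j)$. A Maxwell mode has $C\nabla\mathbf v=D$, $A_0=2\eta_j/\theta_j$ and $\Gamma=1/(2\eta_j)$. For a time dependence $e^{st}$ the response functions are

$$
\eta(s)=\eta_0+\sum_j\frac{\eta_j}{1+s\theta_j},\qquad
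\chi_{\perp,\parallel}(s)=\sum_j\frac{\chi_{\perp,\parallel j}}{1+s\tau_{\perp,\parallel j}} . \tag{2.9}
$$

## III. Theory

### A. The dispersion relation for arbitrary depth and viscosity

We first eliminate the field. Write $\phi=\zeta\phi_0+\phi_m$, where $\phi_0=-\frac12M\,\mathrm{sgn}(z)e^{-k|z|}$ carries the jump (2.1). The remainder is continuous and satisfies

$$
\int_{-\infty}^{\infty}\nabla\varphi^*\cdot\nabla\phi_m\,dz=-\langle\nabla\varphi,\mathbf m\rangle
$$

for all continuous, decaying test functions $\varphi$. Hence $-\nabla\phi_m$ is the orthogonal projection of $\mathbf m$ onto gradients. Inside the layer it equals $\mathcal N\mathbf m$, with a self-adjoint operator $0\le\mathcal N\le1$. The choice $\varphi=\frac12Me^{-k|z|}$ gives the reciprocity relation

$$
M\partial_z\phi_m(0^+)=-Mk\,\phi_m(0)=\langle\nabla\phi_0,\mathbf m\rangle .
$$

With $A=A_0+\mu_0J^{\mathsf T}\mathcal NJ$ and $b=\mu_0J^{\mathsf T}\nabla\phi_0$ we therefore have

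$$
X=Aq-b\zeta,\qquad p_n=\left(\tfrac12\mu_0M^2k-\rho g-\sigma k^2\right)\zeta+\langle b,q\rangle . \tag{3.1}
$$

Since $A\ge A_0$, inequality (2.5) also holds for $A^{-1}$.

Let $q_*=A^{-1}b$ be the equilibrium structure beneath a unit deflection. Then $q=q_*\zeta+A^{-1}X$, and $p_n=F\zeta+\langle q_*,X\rangle$ because $X=0$ must reproduce the static load. Define

$$
\mathcal L\mathbf v=C\nabla\mathbf v-v_z(0)\,q_*,\qquad a(\mathbf u,\mathbf v)=\langle D_{\mathbf u},\mathsf VD_{\mathbf v}\rangle .
$$

Equations (2.3) and (2.4) become

$$
\begin{aligned}
\rho\langle\mathbf u,\partial_t\mathbf v\rangle+a(\mathbf u,\mathbf v)+\langle\mathcal L\mathbf u,X\rangle&=F\zeta\,u_z^*(0),\\
A^{-1}\partial_tX+\Gamma X&=\mathcal L\mathbf v .
\end{aligned}\tag{3.2}
$$

The two terms of $\mathcal L$ are the two ways of leaving equilibrium. The flow distorts the structure, and the moving surface shifts the state towards which the structure relaxes. A rheometer probes only the first.

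Appendix A shows that $a$ is coercive and that

$$
\rho\|\mathbf v\|^2\le t_v\,a(\mathbf v,\mathbf v),\qquad t_v=\frac{7\rho}{4\eta_0k^2}. \tag{3.3}
$$

Consider now a mode proportional to $e^{st}$, and set

$$
E_k=\rho\|\mathbf v\|^2,\qquad E_s=\langle X,A^{-1}X\rangle,\qquad \mathcal D=a(\mathbf v,\mathbf v)+\langle X,\Gamma X\rangle .
$$

These measure the kinetic energy, the free energy stored in the lagging structure, and the dissipation. Taking $\mathbf u=\mathbf v$ in Eq. (3.2) gives

$$
sE_k+\mathcal D+s^*\left(E_s-F|\zeta|^2\right)=0 . \tag{3.4}
$$

If $s$ is not real, the imaginary part requires $E_k=E_s-F|\zeta|^2$. The real part then gives $2E_k\,\mathrm{Re}\,s=-\mathcal D<0$, so $\mathrm{Re}\,s\le-1/(2t_v)$. All exponents in the half plane

$$
\mathrm{Re}\,s>-s_0,\qquad s_0=\min\{1/\tau_{\max},\,1/(2t_v)\},
$$

are therefore real.

For real $s>-s_0$ the operator $R=(\Gamma+sA^{-1})^{-1}$ is positive, and $X=R\mathcal L\mathbf v$. The left side of the first equation in (3.2) becomes a Hermitian form $Q_s(\mathbf u,\mathbf v)$, which is coercive by Eq. (3.3). We define the resistance of the surface as its minimum over admissible fields,

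$$
Z(s)=\min_{v_z(0)=1}\left\{\rho s\|\mathbf v\|^2+a(\mathbf v,\mathbf v)+\langle\mathcal L\mathbf v,R\,\mathcal L\mathbf v\rangle\right\}>0 . \tag{3.5}
$$

The minimizer $\mathbf v_s$ obeys $Q_s(\mathbf u,\mathbf v_s)=Z\,u_z^*(0)$. The unique solution of Eq. (3.2) is thus $\mathbf v=(F\zeta/Z)\mathbf v_s$. The kinematic condition $s\zeta=v_z(0)$ shows that $s=\omega$ is an exponent if and only if

$$
\boxed{\ \omega\,Z(\omega)=F\ } \tag{3.6}
$$

The function $Z$ is analytic, because $Q_s$ is analytic and coercive. By stationarity, its derivative involves only the explicit $s$ in Eq. (3.5). With the energies evaluated on $\mathbf v_s$,

$$
Z=\mathcal D+s(E_k+E_s),\qquad Z'=E_k-E_s,\qquad (sZ)'=\mathcal D+2sE_k>0 . \tag{3.7}
$$

The last inequality uses Eq. (3.3). Moreover $sZ\to\infty$ as $s\to\infty$, since $Z\ge\min a$ for $s\ge0$.

Consequently there is exactly one growing mode if $F>0$, and none if $F\le0$. *The threshold is the static one, and the rate passes through it analytically.* No fluid of the class (2.4) has a kink between growth and decay. Different apparent slopes can arise only from curvature.

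For $\omega>0$ and fixed material coefficients, Eq. (3.7) gives the local scaling exponent

$$
n=\frac{d\ln\omega}{d\ln F}=\frac{\mathcal D+\omega E_k+\omega E_s}{\mathcal D+2\omega E_k}. \tag{3.8}
$$

The Newtonian theory has $E_s=0$. It is confined to $\frac12<n<1$, whose ends are the two regimes of Ref. [6]. In a structured fluid, $n>1$ exactly when the stored energy exceeds the kinetic energy.

### B. Scaling laws for a highly viscous structured fluid

Let $Z_{\rm cr}$ be the resistance in creeping flow, that is, Eq. (3.5) without its first term. It is defined for $s>-1/\tau_{\max}$. By Eq. (3.3) the two forms differ by a fraction of at most $|s|t_v$, so

$$
|Z/Z_{\rm cr}-1|\le|s|\,t_v . \tag{3.9}
$$

Let $\mathbf v_\infty$ minimize $a$ alone under $v_z(0)=1$, with minimum $Z_\infty$. Put $c=\mathcal L\mathbf v_\infty$. Every competitor in Eq. (3.5) is $\mathbf v_\infty+\mathbf u$ with $u_z(0)=0$, and then $a(\mathbf u,\mathbf v_\infty)=0$. Denote by $\mathcal L_0$ the restriction of $\mathcal L$ to these $\mathbf u$, taking $a$ as their scalar product. We obtain

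$$
Z_{\rm cr}-Z_\infty=\min_{\mathbf u}\left\{a(\mathbf u,\mathbf u)+\langle c+\mathcal L_0\mathbf u,R(c+\mathcal L_0\mathbf u)\rangle\right\}.
$$

At the minimum $\mathbf u=-\mathcal L_0^\dagger X$ with $X=R(c+\mathcal L_0\mathbf u)$, and the value is $\langle c,X\rangle$. Solving for $X$ gives

$$
Z_{\rm cr}-Z_\infty=\langle c,(K+sA^{-1})^{-1}c\rangle,\qquad K=\Gamma+\mathcal L_0\mathcal L_0^\dagger\ge\Gamma .
$$

By Eq. (2.5), the self-adjoint operator $K^{-1/2}A^{-1}K^{-1/2}$ has its spectrum in $(0,\tau_{\max}]$. Let $w\ge0$ be its spectral measure for the vector $K^{-1/2}c$. Then

$$
Z_{\rm cr}(s)=Z_\infty+\int_0^{\tau_{\max}}\frac{dw(\tau)}{1+s\tau}. \tag{3.10}
$$

This measure never vanishes. By uniaxial symmetry $(JC\nabla\mathbf v)_z=\lambda\,\partial_zv_z$ with a constant $\lambda$, so $c=0$ would require

$$
\lambda\,\partial_zv_{\infty z}=\chi_{\rm ta}\,\partial_z\phi_* .
$$

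For finite $h$ the left side vanishes at the bottom and the right side does not. For $h=\infty$ the relation forces $v_{\infty z}=e^{\kappa kz}$. That field has $D_{xz}(0)\ne0$, whereas the minimizer of $a$ is free of shear at the surface.

Three laws follow for creeping flow, at any depth and for fixed material coefficients.

*First, growth is faster than decay.* Equation (3.10) gives $(sZ_{\rm cr})''=-2\int\tau(1+s\tau)^{-3}dw<0$. The inverse function $\omega(F)$ is thus strictly convex. For $F>0$, whenever the decaying root exists,

$$
\omega(F)>\frac{F}{Z(0)}>|\omega(-F)| . \tag{3.11}
$$

In the Newtonian theory with inertia $Z'=E_k>0$, and both inequalities are reversed.

*Second, growth is superlinear, within a bound set by the contrast of the resistances.* Put $\Delta=Z(0)-Z_\infty$ and $x=1/(1+\omega\tau)$. Then $Z_{\rm cr}$ and $(sZ_{\rm cr})'$ are the averages of $Z_\infty+\Delta x$ and $Z_\infty+\Delta x^2$ with the weight $dw/\Delta$. Let $n_*>1$ solve $4n_*(n_*-1)=\Delta/Z_\infty$. Then

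$$
n_*(Z_\infty+\Delta x^2)-(Z_\infty+\Delta x)=n_*\Delta\left(x-\frac1{2n_*}\right)^2\ge0 .
$$

Averaging, and using $0<x<1$, we find for all $\omega>0$

$$
\boxed{\ 1<n\le n_*=\tfrac12\left(1+\sqrt{Z(0)/Z_\infty}\right)\ } \tag{3.12}
$$

For a single relaxation time, equality holds at $\omega\tau=\sqrt{Z(0)/Z_\infty}$.

*Third, the asymmetry bounds the slowest relaxation.* Let the loads $F_+>0>F_-$ produce the rates $+\omega$ and $-\omega$. By Eq. (3.10), $(1+s\tau_{\max})Z_{\rm cr}(s)$ increases with $s$. Comparing $s=\pm\omega$ gives

$$
\omega\,\tau_{\max}\ge\frac{|F_-|-F_+}{|F_-|+F_+}. \tag{3.13}
$$

The comparison needs $\omega\tau_{\max}<1$, but otherwise Eq. (3.13) is trivially true.

### C. The maximal growth rate of a deep layer

For $h=\infty$, rescaling $z$ by $k$ leaves $\mathcal N$ unchanged, while $\nabla\mathbf v$ and $q_*$ are proportional to $k$. Hence $Z/k$ depends on $k$ only through $\rho s/k^2$. In particular $Z_{\rm cr}=2k\,\eta_e(s)$, with an effective viscosity $\eta_e$ that is independent of $k$.

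Let $\Pi=\sqrt{\rho g\sigma}$, $k_c=\sqrt{\rho g/\sigma}$ and $\bar k=k/k_c$. Equation (2.7) reads

$$
\frac F{2k}=\Pi\left[\varepsilon-\frac{(\bar k-1)^2}{2\bar k}\right],\qquad \varepsilon=\frac{\mu_0M^2r}{2\Pi(1+r)}-1 . \tag{3.14}
$$

Since $s\eta_e(s)$ increases, creeping flow obeys at every supercritical field

$$
\boxed{\ k_m=k_c,\qquad \omega_m\,\eta_e(\omega_m)=\Pi\,\varepsilon\ } \tag{3.15}
$$

The selection of $k_c$, known for infinitely viscous Newtonian fluids [3,6], thus holds for every structure.

The error caused by inertia is controlled. We use $Z\ge Z_{\rm cr}$ at the maximizing wave number, and Eq. (3.9) at $k_c$, where the rate is at most $\omega_m$. The exact maximal rate then satisfies

$$
\omega_m\eta_e(\omega_m)\le\Pi\varepsilon\le\omega_m\eta_e(\omega_m)\,[1+\omega_mt_v(k_c)] . \tag{3.16}
$$

Equation (3.15) supplies the rate-dependent viscosity postulated in Eq. (1.2), with $\eta_S=\eta_e(0)$ and $\vartheta=\eta_e'(0)$. By Eq. (3.10), *$\vartheta$ is always negative.* Put $\eta_\infty=Z_\infty/2k$. The mean time of the measure $w$ is $\tau_1=|\vartheta|/(\eta_S-\eta_\infty)$, and

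$$
\eta_S+\frac{\vartheta s}{1+s\tau_1}\le\eta_e(s)\le\eta_S+\frac{\vartheta s}{1+s\tau_{\max}} . \tag{3.17}
$$

The left inequality is Jensen's. The right one follows from $-s\tau/(1+s\tau)\le-s\tau/(1+s\tau_{\max})$. Two quadratic equations therefore bracket the solution of Eq. (3.15).

To compare with Eq. (1.1) we retain inertia and the field dependence of all coefficients. In the notation of Ref. [7],

$$
\varepsilon=(2+a_\chi)\hat M+(1+2a_\chi+b_\chi)\hat M^2+\dots
$$

By Eq. (3.7),

$$
\frac Z{2k}=\eta_S\left[1+c_\eta\hat M+s\left(\frac{\tau_i}{\bar k^2}-\tau_s\right)+\dots\right].
$$

Here $c_\eta=d\ln\eta_S/d\hat M$, $\tau_i=E_k/Z$ and $\tau_s=E_s/Z=-\vartheta/\eta_S$. These constants and $\eta_S$ are taken at the critical point.

At that point $\partial_k\omega=0$ and $\partial_k^2\omega<0$, and the unstable band shrinks to $k_c$. For small $\hat M>0$ the maximum is thus unique and depends smoothly on $\hat M$. Differentiating Eq. (3.6) with respect to $k$ locates it at $\Pi(\bar k-1)=2\eta_S\tau_i\omega^2+O(\hat M^3)$.

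We set $t_c=\sigma^{1/4}g^{-3/4}\rho^{-1/4}$, $\bar\tau=\tau/t_c$ and $\bar\nu=\eta_S/(\Pi t_c)$. Up to errors $O(\hat M^3)$,

$$
\begin{aligned}
\omega_mt_c&=\frac{2+a_\chi}{\bar\nu}\hat M+\left[\frac{1+2a_\chi+b_\chi-(2+a_\chi)c_\eta}{\bar\nu}+\frac{(2+a_\chi)^2}{\bar\nu^2}(\bar\tau_s-\bar\tau_i)\right]\hat M^2,\\
\bar k_m&=1+\frac{2(2+a_\chi)^2\,\bar\tau_i}{\bar\nu}\hat M^2 .
\end{aligned}\tag{3.18}
$$

In the Newtonian case $c_\eta=\tau_s=0$ and $\bar\tau_i=3/(4\bar\nu)$, see Appendix A. This recovers Eq. (1.1) and the leading wave number shift of Ref. [7].

We can now answer the opening question. Multiply $\mathsf V$ and $\Gamma^{-1}$ by a factor $N$, as a thicker carrier does for Brownian processes. The minimizer at $s=0$ is unchanged, so $\eta_S\propto N$, $\tau_s\propto N$ and $\tau_i\propto1/N$. The inertial correction disappears as $N\to\infty$, but the structural corrections keep their relative size. The linear regime is then limited by $\varepsilon\ll\eta_S/(\Pi\tau_s)$, which does not widen with $N$.

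### D. The effective viscosity in closed form

For the corotational fluid the whole function $\eta_e$ is elementary. With the response functions (2.9), define

$$
\eta_r(s)=\frac{\mu_0H^2}{4s}\left[\chi_{\rm ch}-\chi_\perp(s)\right],\qquad
d=\frac{\eta\,[\chi_{\rm ch}-\chi_\perp(s)]}{\eta+\eta_r},\qquad \mu_s=1+\chi_\parallel(s),
$$

$$
\kappa_s=\sqrt{\frac{\mu_c-d}{\mu_s}},\qquad
y(s)=\frac1{1+\mu_s\kappa_s}\left[\mu_c+\mu_s+\frac{\mu_c-\mu_s}{1+\kappa_s}\right].
$$

The solution in Appendix B gives

$$
\eta_e(s)=\eta(s)+\frac{\mu_0H^2}{2s}\left\{\chi_{\rm ch}\,[y(s)-y(0)]+d\left[\frac{y(s)}{1+\kappa_s}+\frac{\mu_c-\mu_s}{2\mu_s(1+\kappa_s)^2}\right]\right\}. \tag{3.19}
$$

Equations (3.15) and (3.19) determine the growth rate from the complex viscosity and two ac susceptibilities. The slope at threshold follows from the limit $s\to0$. With $\xi=\chi_{\rm ch}/(1+r)$,

$$
\eta_S=\eta+\frac{\eta\,\eta_r}{\eta+\eta_r}\left[1+\frac{4\xi}{1+\kappa}+\frac{\xi^2}{\kappa}\right]+\frac{\mu_0M^2\kappa}{4(1+r)^2}\sum_j\chi_{\parallel j}\tau_{\parallel j}. \tag{3.20}
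$$

Here $\eta$ and $\eta_r$ are taken at $s=0$, where $\eta_r$ is the rotational viscosity of Shliomis [14]. In general the slope is thus set neither by $\eta$ nor by the rheometer value $\eta+\eta_r$. Appendix C gives $\eta_S$ in closed form for every fluid of the class (2.4), including anisotropic ones.

If the magnetic relaxation times tend to zero, Eq. (3.19) reduces to $\eta_e=\eta(s)$. Every finite positive spectrum in Eq. (3.10) is therefore approached by some fluid of the class. A single Maxwell mode shows that the bounds (3.12) and (3.17) are sharp. Letting also $\eta_0\to0$ shows the same for Eq. (3.13).

## IV. Results and discussion

We now apply these laws to the fluid APG E32. All numbers are evaluations of our formulas with parameters tabulated in Ref. [7].

### A. Comparing the slope with the experiment

With $\rho=1168\ \mathrm{kg/m^3}$, $k=544\ \mathrm{m^{-1}}$ and $\eta_0\approx4.5$ Pa s, we have $t_v\approx1.5$ ms. At the typical rate of $0.1\ \mathrm{s^{-1}}$, inertia changes the resistance by less than 0.02%.

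The fit (1.2) came with $\sigma=34.1$ mN/m, $M_c=6.434$ kA/m and $B_c=11.22$ mT. These values imply $\chi_{\rm ch}=2.58$ and, from $\varepsilon=0$, $r=3.17$. Then $\kappa=1.13$ and $\xi=0.62$, and the bracket in Eq. (3.20) equals 2.5.

The measured zero-shear viscosity rises by 5.8% between zero field and 11.4 mT. If we read this rise as $\eta_r/\eta$, the second term of Eq. (3.20) raises $\eta_S$ by 14%. The third term adds about 2% for equal longitudinal and transverse times. Starting from 4.48 Pa s, we arrive at 5.1–5.2 Pa s.

The agreement with Eq. (1.2) should not be overrated, because the experimental layer had only $kh=2.7$, so bottom friction is not negligible. The estimate does show that the magnetic lag is of a size that matters for this experiment.

### B. Comparing growth and decay

The fitted $\vartheta$ has the sign required by Eq. (3.10). Inserting the fit into Eq. (3.13) gives

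$$
\tau_{\max}\ge|\vartheta|/\eta_S\approx0.9\ \mathrm s . \tag{4.1}
$$

This bound is independent of the depth and of the microscopic model.

Growth was measured at slightly higher fields than decay. If the resistance does not decrease with the field, as the rheometry indicates, this only enlarges $F_+$. The bound then remains valid at the lower field.

A single magnetic relaxation time that accounts for the magnetoviscosity is $4\eta_r/(\mu_0MH)\approx0.06$ s. That is too short by more than an order of magnitude. A linear explanation needs a much slower process, such as the chain kinetics proposed in Refs. [7,11].

### C. Discussion of shear thinning

Consider instead a fluid without memory, with instantaneous magnetization and the stress $2\eta_g(\dot\gamma)D$, where $\dot\gamma=\sqrt{2D:D}$. Assume that the slope of the flow curve $\dot\gamma\eta_g$ is bounded and at least $\eta_{\min}>0$. We keep the surface slope small but retain the full nonlinear rheology.

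Let $\zeta$ be a periodic pattern, for instance a hexagonal one, whose wave vectors all have modulus $k$. Its creeping flow satisfies

$$
2\int\eta_g(\dot\gamma)\,D_{\mathbf v}:D_{\mathbf u}\,dV=F\int\zeta\,u_z\,dS \tag{4.2}
$$

over one period cell. This is the Euler equation of a strictly convex, coercive functional, so the solution is unique.

Replacing $F$ by $-F$ replaces $\mathbf v$ by $-\mathbf v$. The instantaneous rate $\omega=\int\zeta v_z\,dS/\int\zeta^2dS$ is therefore exactly odd in $F$. *For a given pattern, shear thinning without memory does not distinguish growth from decay.*

Its size can be bounded as well. Let $\mathbf v_N$ be the solution for the constant viscosity $\eta_g(0)$, and let $(\mathbf u,\mathbf v)_D=2\int D_{\mathbf u}:D_{\mathbf v}\,dV$. The Jacobian of the map $D\mapsto\eta_gD$ has the eigenvalues $\eta_g$ and $(\dot\gamma\eta_g)'$, both at least $\eta_{\min}$. Subtracting the two flow equations with $\mathbf u=\mathbf v-\mathbf v_N$ thus gives

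$$
\eta_{\min}\|\mathbf v-\mathbf v_N\|_D\le\delta\eta\,\|\mathbf v_N\|_D,\qquad \delta\eta=\max|\eta_g(\dot\gamma_N)-\eta_g(0)| .
$$

Since $\omega/\omega_N=(\mathbf v_N,\mathbf v)_D/\|\mathbf v_N\|_D^2$, it follows that

$$
|\omega/\omega_N-1|\le\delta\eta/\eta_{\min}. \tag{4.3}
$$

For a deep layer, the profile of Appendix A gives $\dot\gamma_N\le2k|\omega_N|\zeta_\Sigma/e$, where $\zeta_\Sigma$ is the sum of the cosine amplitudes. Three modes of 0.3 mm at $0.1\ \mathrm{s^{-1}}$ yield $\dot\gamma_N\le0.04\ \mathrm{s^{-1}}$. The flow curve fitted at 11.4 mT then gives $\delta\eta<0.006$ Pa s.

Even for $\eta_{\min}=1$ Pa s, the rate changes by less than 0.6%. Equation (1.2) requires $\pm9\%$ at this rate.

### D. Limits of the comparison

We have not shown that slow relaxation causes the measured asymmetry. The rates in Ref. [7] were extracted at finite amplitude, in a finite vessel, and after a passage through large peaks. Quadratic interactions of the hexagonal modes, or structure left over from that preparation, may bias such fits. Magnetophoresis and surfactant transport also lie outside Eq. (2.4).

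The bound (4.1) offers a test. Oscillatory rheometry and ac susceptometry at 11 mT can search for relaxation on the scale of a second or longer. If none exists, the asymmetry cannot be attributed to the linear modes of any fluid of the class (2.4).

## V. Conclusion

For structured ferrofluids the growth rate of the Rosensweig instability is the unique positive root of $\omega Z(\omega)=F$, at any depth and viscosity. Its scaling exponent is decided by three contributions. Kinetic energy leads to the square-root regime, dissipation to the linear regime, and stored free energy to a superlinear regime that is absent from the Newtonian theory.

In creeping flow, growth always outruns decay at equal load and fixed material coefficients. For a deep layer, Eq. (3.15) replaces the series (1.1) by a law for all supercritical fields, with a controlled inertial error and an explicit slope. The viscosity (1.2) is its tangent approximation. The negative coefficient $\vartheta$ reflects the memory of the fluid, and instantaneous shear thinning cannot generate it.

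## Appendix A: The viscous form

Measure $z$ in units of $1/k$, and extend admissible fields by zero below the bottom. They have the form $\mathbf v=(iW',v_y,W)$, with

$$
2|D|^2=4|W'|^2+|W''+W|^2+|v_y|^2+|v_y'|^2 .
$$

Put $\psi=W''-W$. The first two terms equal $|\psi|^2+4\,\mathrm{Re}(W^*W')'$, and $W'(0)=W(0)+\int e^z\psi\,dz$. Hence

$$
\int_{-\infty}^0\left(4|W'|^2+|W''+W|^2\right)dz=2|W(0)|^2+\|\psi+2W(0)e^z\|^2 . \tag{A1}
$$

For $W(0)=1$ the minimum is attained by the Newtonian profile $W_N=(1-z)e^z$. It has $\|W_N\|^2+\|W_N'\|^2=3/2$ and the shear rate $2|z|e^z\le2/e$. In physical units this gives $Z(0)=2\eta k$ and $\tau_i=3\rho/(4\eta k^2)$.

In general, write $W=W(0)W_N+U$ with $U(0)=0$. The last term in Eq. (A1) becomes

$$
\|U''-U\|^2=\|U''\|^2+2\|U'\|^2+\|U\|^2 ,
$$

which proves coercivity. The triangle and Cauchy–Schwarz inequalities give

$$
\|W\|^2+\|W'\|^2\le\left(\tfrac34+1\right)\left(2|W(0)|^2+\|U\|^2+\|U'\|^2\right).
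$$

Adding the contribution of $v_y$ proves Eq. (3.3).

## Appendix B: The corotational fluid

We measure $z$ in units of $1/k$ and take $\zeta=1/k$, $\phi=\Phi/k$ and $\mathbf v=(s/k)(iW',0,W)$, with $W(0)=1$. Then $\Omega_y=is\psi/2$, and Eq. (2.8) gives

$$
m_z=\chi_\parallel\Phi',\qquad m_x=i(\chi_{\rm ch}\Phi-\ell),\qquad \ell=(\chi_{\rm ch}-\chi_\perp)\left(\Phi-\tfrac12H\psi\right).
$$

The magnetic stress conjugate to $\Omega_y$ is $\mu_0(Hm_x-iM\Phi)=-i\mu_0H\ell$. For a real test profile $\tilde W$, Eqs. (2.3) and (A1) yield in creeping flow

$$
s\eta\left[2\tilde W(0)+\int(\psi+2e^z)\left(\tilde\psi+2\tilde W(0)e^z\right)dz\right]-\frac{\mu_0H}2\int\ell\,\tilde\psi\,dz=\tilde W(0)\,p_n .
$$

The number $\tilde W(0)$ and the square integrable function $\tilde\psi$ can be chosen independently. Therefore

$$
s\eta(\psi+2e^z)=\tfrac12\mu_0H\ell,\qquad p_n=2s\eta+\mu_0H\int\ell\,e^zdz . \tag{B1}
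$$

Eliminating $\psi$ gives $\ell=Hd\,Y$, where $Y=\Phi/H+e^z$.

The field obeys $\mu_s\Phi''-\mu_c\Phi+\ell=0$ and $\mu_s\Phi'(0)=M-\Phi(0)$. In terms of $Y$,

$$
\mu_s(Y''-\kappa_s^2Y)=(\mu_s-\mu_c)e^z,\qquad \mu_sY'(0)+Y(0)=\mu_c+\mu_s .
$$

Decay at depth implies $\mu_s(Y'-\kappa_sY)=(\mu_s-\mu_c)e^z/(1+\kappa_s)$. At $z=0$ this gives $Y(0)=y(s)$. Multiplying by $e^z$ and integrating gives

$$
\int Ye^zdz=\frac{y(s)}{1+\kappa_s}+\frac{\mu_c-\mu_s}{2\mu_s(1+\kappa_s)^2}. \tag{B2}
$$

Equation (2.2) reads $p_n=F/k-\mu_0MH[y(s)-y(0)]$, and Eq. (3.6) reads $F/k=2s\eta_e$. Together with Eqs. (B1) and (B2), these prove Eq. (3.19). Neither the value nor the sign of $\rho g+\sigma k^2$ was used, so the identity holds for all $s>-1/\tau_{\max}$.

At $s=0$ we have $d=0$ and $y=1+\xi$. There

$$
\int Ye^zdz=\frac12+\frac{\xi}{1+\kappa},\qquad
\chi_{\rm ch}\frac{\partial y}{\partial d}=\frac{\xi^2}{2\kappa}+\frac\xi{1+\kappa},\qquad
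\frac{\partial y}{\partial\mu_s}=-\frac{\chi_{\rm ch}\kappa}{2(1+r)^2}.
$$

Furthermore $\mu_0H^2d/(4s)=\eta\eta_r/(\eta+\eta_r)$ and $\mu_s=\mu_t-s\sum_j\chi_{\parallel j}\tau_{\parallel j}+O(s^2)$. Inserting these into Eq. (3.19) gives Eq. (3.20).

## Appendix C: The slope for an arbitrary structure

For $s=0$ and $h=\infty$, the integrand of Eq. (3.5) is

$$
D^*:\mathsf VD+(C\nabla\mathbf v-q_*)^*\cdot\Gamma^{-1}(C\nabla\mathbf v-q_*),\qquad
q_*=\frac{\mu_0Me^{\kappa z}}{1+r}A_0^{-1}J^{\mathsf T}(i,0,\kappa)^{\mathsf T},
$$

in units with $k=1$. Reflection symmetry decouples $v_y$, which vanishes at the minimum. It also excludes products of $W'$ with $W$ or $W''$, and it allows us to take $W$ real. The integrand then reads

$$
\alpha W''^2+2\beta WW''+\gamma W^2+\delta W'^2-2(f_2W''+f_1W'+f_0W)e^{\kappa z}+f_3e^{2\kappa z},
$$

which defines eight material constants. Among them, $\alpha$ and $\gamma$ are the steady shear viscosities with the gradient and with the flow along the field, respectively, and $\delta$ is the planar extensional viscosity. These three are positive, and $\beta^2\le\alpha\gamma$.

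Define

$$
P=\sqrt{\gamma/\alpha},\qquad S=\sqrt{2P+(\delta-2\beta)/\alpha}>0,\qquad f=\frac{f_2\kappa^2-f_1\kappa+f_0}{\kappa^2+S\kappa+P},
$$

and let $G=W''-SW'+PW$ and $t=W'(0)$. Both solutions of $G=0$ decay at depth. Given $W(0)=1$, the number $t$ and the square integrable function $G$ are therefore independent and arbitrary.

The quadratic part of the integrand equals

$$
\alpha G^2+\left[\alpha SW'^2+2(\beta-\alpha P)WW'+\alpha SPW^2\right]' .
$$

For the linear part, partial integration gives

$$
\int(f_2W''+f_1W'+f_0W)e^{\kappa z}dz=f_2(t-\kappa)+f_1+f\left(\int Ge^{\kappa z}dz-t+\kappa+S\right).
$$

The minimum lies at $G=fe^{\kappa z}/\alpha$ and $t=-(\beta-\alpha P-f_2+f)/(\alpha S)$. Its value is

$$
2\eta_S=\alpha SP-\frac{(\beta-\alpha P-f_2+f)^2}{\alpha S}-2\left[f_1-\kappa f_2+(\kappa+S)f\right]+\frac{f_3-f^2/\alpha}{2\kappa}. \tag{C1}
$$

Without magnetic lag and torques, all $f_j$ vanish and $\alpha=\beta=\gamma$. Then $\eta_S=\sqrt{\alpha\delta/4}$, the viscous counterpart of Biot's result for an anisotropic half space [13]. Reference [7] raised the question whether the shear or the extensional viscosity controls the growth. In this limit it is the geometric mean of the shear viscosity and one quarter of the planar extensional viscosity.

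## References

[1] M. Reiner, Phys. Today **17**(1), 62 (1964).

[2] M. D. Cowley and R. E. Rosensweig, J. Fluid Mech. **30**, 671 (1967).

[3] D. Salin, Europhys. Lett. **21**, 667 (1993).

[4] J. Weilepp and H. R. Brand, J. Phys. II France **6**, 419 (1996).

[5] H. Knieling, R. Richter, I. Rehberg, G. Matthies, and A. Lange, Phys. Rev. E **76**, 066301 (2007).

[6] A. Lange, Europhys. Lett. **55**, 327 (2001).

[7] A. Lange, C. Gollwitzer, R. Maretzki, I. Rehberg, and R. Richter, Phys. Rev. E **93**, 043106 (2016); arXiv:1603.01073.

[8] H. W. Müller and A. Engel, Phys. Rev. E **60**, 7001 (1999); arXiv:patt-sol/9909003.

[9] V. V. Mekhonoshin and A. Lange, Phys. Fluids **16**, 925 (2004); arXiv:physics/0401073.

[10] S. Bohlius, H. Pleiner, and H. R. Brand, J. Phys.: Condens. Matter **18**, S2671 (2006); C. Gollwitzer, M. Krekhova, G. Lattermann, I. Rehberg, and R. Richter, Soft Matter **5**, 2093 (2009).

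[11] D. N. Chirikov, S. P. Fedotov, L. Yu. Iskakova, and A. Yu. Zubarev, Phys. Rev. E **82**, 051405 (2010).

[12] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, Oxford, 1961), Chap. X.

[13] M. A. Biot, J. Appl. Phys. **25**, 1385 (1954); *Mechanics of Incremental Deformations* (Wiley, New York, 1965).

[14] M. I. Shliomis, Sov. Phys. JETP **34**, 1291 (1972).

[15] H. W. Müller and M. Liu, Phys. Rev. E **64**, 061405 (2001).
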